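\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\ep}{\epsilon}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem*{Rem*}{Remark}

\title[The Steinhaus property for perfectly tame 2-manifolds]{A short proof of the Steinhaus property for perfectly tame 2-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Vlamis's theorem that the homeomorphism group of a perfectly tame 2-manifold, orientable or not, is Steinhaus.
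One fragmentation into three factors covers the compact part of the manifold and its ends together.
Punctures, previously the most involved case, are handled by an alternating product of commutators and the pigeonhole principle applied to a flow.
The same tools give brief proofs of Vlamis's theorems on normal generation and strong distortion for perfectly self-similar 2-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

A subset $W$ of a group is \emph{countably syndetic} when countably many of its left translates cover the group.
A topological group is \emph{Steinhaus with constant $m$} when $W^m$ is a neighborhood of the identity for each symmetric countably syndetic $W$.
Rosendal and Solecki \cite{RS} showed that every homomorphism from such a group to a separable group is continuous.
The property was established for homeomorphism groups of compact surfaces by Rosendal \cite{Rosendal} and of compact manifolds by Mann \cite{Mann1} (see also \cite{RosendalSuarez}), who later allowed a finite set and a Cantor set to be removed \cite{Mann2}.
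Vlamis \cite{Vlamis} extended it to the perfectly tame 2-manifolds, which may have infinite genus.
Our purpose is to simplify the proof of this last result.

\subsection*{The main object of study: perfectly tame 2-manifolds}

Throughout, $M$ is a connected second-countable 2-manifold without boundary.
Homeomorphisms between sets of ends are required to respect planarity and orientability of ends.
A \emph{puncture} is an isolated planar end.
For a clopen set $U$ of ends, $\cS(U)$ is the set of points of $U$ that have a neighborhood basis of clopen sets homeomorphic to $U$.

\begin{Def}\label{def:tame}
We call $M$ \emph{perfectly tame} if its end space has a basis of clopen sets $U$, each of which either consists of one puncture or has $\cS(U)$ nonempty and without isolated points.
\end{Def}

\begin{Rem*}
This local condition is presented in \cite[Lemma~12.1]{Vlamis} and the sentence after it as a characterization of the class, and it is the hypothesis used in the proof given there.
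The class is first introduced in \cite[Section~2.5]{Vlamis} through connected sums of a finite-type manifold with finitely many perfectly self-similar ones.
The ends of each such summand form a perfect set $P$, possibly together with punctures accumulating onto all of $P$.
When the ends in $P$ agree in planarity and orientability, Definition~\ref{def:tame} is immediate: all clopen sets meeting $P$ are homeomorphic, since a metrizable compactification of $\mathbb N$ is determined by its remainder \cite{Pelczynski}.

In general, the local condition has to be understood as part of the connected-sum description.
Indeed, let $N$ be orientable, with a Cantor set of ends accumulated everywhere by punctures, and with exactly one non-planar end.
Summing a copy of $N$ onto each pair of pants of the Cantor tree surface gives a perfectly self-similar manifold with an end space of the above form.
It has ends that are isolated among the non-planar ends, so its homeomorphism group is not Steinhaus by \cite[Theorem~A]{BDR}.
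\end{Rem*}

\subsection*{Goals and outline}

Section~\ref{sec:overview} states the results and compares the proofs with earlier ones.
Section~\ref{sec:topology} lists the classical topology that we use; nothing proved in \cite{Vlamis}, and no earlier automatic continuity theorem, is assumed.
Sections~\ref{sec:anderson}--\ref{sec:automatic} prove the Steinhaus property.
Section~\ref{sec:normal}, which is independent of Sections~\ref{sec:factor} and~\ref{sec:automatic}, treats perfectly self-similar manifolds.

\section{Overview of results}\label{sec:overview}

Write $H(M)$ for the group of orientation-preserving homeomorphisms when $M$ is orientable, and for $\Homeo(M)$ when it is not.
Both $H(M)$ and $\Homeo(M)$ are Polish groups in the compact-open topology.

\subsection{Automatic continuity}

\begin{Thm}[{Vlamis \cite[Theorem~12.2]{Vlamis}}]\label{thm:main}
If $M$ is perfectly tame, then $H(M)$ and $\Homeo(M)$ are Steinhaus with constant $60$.
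\end{Thm}

This is the constant announced in \cite{Vlamis}; when $M$ has no punctures, our proof gives $36$.

The proof in \cite{Vlamis} treats a finite-type core and the remaining ends separately, draws on a structure theory of stable sets, and refers to \cite[Section~4]{Mann2} for punctures.
Bestvina, Domat and Rafi \cite{BDR} give a five-step proof for orientable surfaces, which also allows certain ends not considered here.
We keep two ingredients common to all of these arguments: the diagonal argument of \cite{RS,Rosendal} (Lemma~\ref{lem:diagonal}), and its combination with Anderson's method and the Baire category theorem (Lemma~\ref{lem:finite}).
The savings are in three places.

\begin{enumerate}[(1)]
\item
\emph{Commutators at a puncture.}
In \cite{Mann2,BDR}, a homeomorphism is first fragmented into maps supported on sequences of annuli, and these are then rewritten using commutators.
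In \cite{BDR} the second step needs a further fragmentation, by an Eilenberg--Mazur swindle.
Lemma~\ref{lem:peel} does both jobs in one recursion, by removing commutators alternately from the left and from the right.

\item
\emph{Conjugation at a puncture.}
In \cite{Mann2}, following \cite{RS}, the diagonal argument controls only a subsequence of the annuli.
The others are reached through an uncountable almost disjoint family and another splitting of the homeomorphism, and \cite{BDR} follows this method.
In Lemma~\ref{lem:tail} we diagonalize so as to control a thin annulus inside \emph{all but finitely many} of the given ones.
One element of a flow then does the conjugating.

\item
\emph{The other ends.}
These are placed inside the disks of one three-colored cover, so the core needs no separate theorem.
We only ever move such an end by exchanging two disjoint homeomorphic subsurfaces.
The back-and-forth and absorption arguments for stable sets are therefore not needed.
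\end{enumerate}

\subsection{Normal generation and strong distortion}

Following \cite{Vlamis}, $M$ is \emph{perfectly self-similar} if $M\#M\cong M$, each proper compact subset can be moved off itself by a homeomorphism, and each separating simple closed curve has a side homeomorphic to $M$ minus a point.
A \emph{half-space} is a closed side of a separating simple closed curve whose two closed sides are homeomorphic.
We also recover the other two principal results of \cite{Vlamis}, which build on \cite{Anderson,CC,MT} and on \cite{CF}, respectively.

\begin{Thm}[{Vlamis \cite[Theorem~8.1]{Vlamis}}]\label{thm:normal}
Let $M$ be perfectly self-similar. Each element of $H(M)$ is a product of
\begin{enumerate}[(1)]
\item two commutators;
\item eight conjugates of $g^{\pm1}$, for any $g\in H(M)$ moving a half-space off itself;
\item eight elements of order $n$, for any $n\geq2$.
\end{enumerate}
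\end{Thm}

\begin{Thm}[{Vlamis \cite[Theorem~9.2]{Vlamis}}]\label{thm:distortion}
Let $M$ be perfectly self-similar.
Then $H(M)$ is strongly distorted: there are integers $m,w_1,w_2,\ldots$ such that each sequence $(g_n)$ in $H(M)$ satisfies $g_n\in T^{w_n}$ for all $n$, for some set $T\subset H(M)$ with at most $m$ elements.
\end{Thm}

The corresponding statements for mapping class groups follow on passing to the quotient.

\section{Topology of surfaces}\label{sec:topology}

Fix a metric on the end compactification $\overline M$, to which all homeomorphisms of $M$ extend.
Diameters refer to this metric.
We call a subset of $M$ a neighborhood of $x\in\overline M$ if it is the trace on $M$ of such a neighborhood.
Let $G$ be $H(M)$ or $\Homeo(M)$, and let $G(A)$ be the subgroup of elements whose support, a closed subset of $M$, lies in $A$.
We write $[a,b]=aba^{-1}b^{-1}$.

A countable family of subsets of $M$ is \emph{null} if its members are pairwise disjoint and their diameters tend to zero.
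Given one homeomorphism supported in each member, the partial products and their inverses converge uniformly on $\overline M$.
So for a null family $\cB$, the full direct product $\prod_{B\in\cB}G(B)$ is a subgroup of $G$.

A \emph{cell} (a Freudenthal subsurface in \cite{Vlamis}) is a connected subsurface, closed in $M$, whose boundary is one circle.
A \emph{copy} of a cell is a cell homeomorphic to it.
A \emph{punctured disk} is a cell homeomorphic to $\bS^1\times[0,\infty)$.
A cell is \emph{trim} if it is planar unless it has a non-planar end, and orientable unless it has a non-orientable end.

Surfaces are classified by their genus, orientability class and end space \cite{Richards}.
We need four standard consequences of this theory and of the Schoenflies theorem.

\begin{enumerate}[(T1)]
\item
Each point of $\overline M$ has arbitrarily small neighborhoods that are cells.
Given $\ep>0$, each compact set lies in a compact connected subsurface whose complement is the union of the interiors of finitely many disjoint cells of diameter less than $\ep$.

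\item
Any finitely many disjoint nonempty clopen sets of ends of a cell are the end spaces of disjoint trim cells in its interior.
(Join sufficiently small cells from (T1) by bands.)
Trim cells with homeomorphic end spaces are homeomorphic.

\item
Every homeomorphism between the boundaries of two homeomorphic cells extends over the cells.
(By the classification, a cell can be modeled on a disk with its ends, handles and crosscaps placed along a diameter. Reflection in the diameter reverses the boundary.)

\item
An embedding of the core circle of an open annulus into the annulus that is homotopic to the inclusion extends to a compactly supported homeomorphism of the annulus \cite[Section~2]{Epstein}.
\end{enumerate}

Like the earlier proofs, we also use fragmentation on closed manifolds; see \cite[proof of Corollary~1.3]{EK} and \cite[Proposition~2.3]{Mann1}.

\begin{Thm}[Edwards--Kirby]\label{thm:EK}
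Let $O_0,\ldots,O_m$ be an open cover of a closed manifold.
Every homeomorphism sufficiently close to the identity is a product $f_0\cdots f_m$ of homeomorphisms with $\supp f_j\subset O_j$.
\end{Thm}

\section{Rich cells and Anderson's method}\label{sec:anderson}

In this section we isolate the property that disks share with small neighborhoods of ends other than punctures.

\begin{Lem}\label{lem:swap}
Two disjoint homeomorphic cells in a connected open set $X$ are exchanged by an element of $G(X)$.
\end{Lem}

\begin{proof}
Join the cells by an arc in $X$.
A regular neighborhood of the union is a disk in which two subdisks have been replaced by the cells.
The half twist exchanging the subdisks extends over the cells by (T3).
\end{proof}

\begin{Def}
A cell $Y$ \emph{repeats at} $x\in\overline M$ if every neighborhood of $x$ contains a copy of $Y$ whose closure misses $x$.
It is \emph{rich} if it is a neighborhood of a point at which it repeats.
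\end{Def}

Disks are rich, and so are copies of rich cells.
The last assertion of the next lemma is Anderson's \cite{Anderson}; the translation comes from the familiar expression of a shift as a product of two involutions.

\begin{Lem}\label{lem:anderson}
If $Y$ is rich, there are a copy $Y_1\subset\inte Y$ of $Y$ and $\tau\in G(Y)$ such that $\{\tau^j(Y_1)\}_{j\geq0}$ is a null family.
Each $h\in G(Y_1)$ equals $[a,\tau]$ for some $a\in G(Y)$.
\end{Lem}

\begin{proof}
Let $x$ witness that $Y$ is rich.
Recursively choose cell neighborhoods $Y=N_1\supset N_2\supset\cdots$ shrinking to $x$, each in the interior of the previous one, and copies $Y_k\subset\inte N_k\ssm N_{k+1}$ of $Y$.
Let $s_k$ exchange $Y_k$ and $Y_{k+1}$, with support in $\inte N_k\ssm N_{k+2}$.
These open sets form a null family for each parity of $k$, and
\[
\tau=(s_2s_4s_6\cdots)(s_1s_3s_5\cdots)
\]
satisfies $\tau^j(Y_1)=Y_{2j+1}$.
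Now $a=\prod_{j\geq0}\tau^jh\tau^{-j}$ satisfies $a=h\cdot\tau a\tau^{-1}$.
\end{proof}

\section{Factoring homeomorphisms}\label{sec:factor}

We now break homeomorphisms near the identity into pieces of the following two kinds.

\begin{Def}
Let $X\subset M$ be open.
A homeomorphism \emph{has room in $X$} if $X$ contains two disjoint copies of a rich cell and the homeomorphism is supported in one of them.
A \emph{chain in $X$} is a product $\prod_{n\geq1}h_n$, where $h_n$ is a commutator of two elements of $G(A_n)$ and $\{A_n\}$ is a null family of open annuli in $X$, each relatively compact in $M$.
\end{Def}

In a punctured disk $\bS^1\times[0,\infty)$, write $A(s,t)=\bS^1\times(s,t)$.

\begin{Lem}\label{lem:peel}
For any $b>0$, each $h\in G(A(0,\infty))$ is a product $uu'$ of a chain $u$ in $A(0,\infty)$ and a chain $u'$ in $A(b,\infty)$.
\end{Lem}

\begin{proof}
Let $f\in G(A(s,\infty))$ and $t>s$.
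By (T4), some homeomorphism with compact support in $A(s,\infty)$ agrees with $f$ on $\bS^1\times\{t+1\}$.
Using it on $A(t+1,\infty)$ and using $f$ elsewhere defines a homeomorphism $g$ with compact support in $A(s,\infty)$.
Choose $\tau$, also with compact support there, pushing $\supp g$ into $A(t+1,\infty)$.
The commutator $c=g\cdot\tau g^{-1}\tau^{-1}$ agrees with $f$ outside $A(t+1,\infty)$, so $c^{-1}f\in G(A(t,\infty))$.
Applying this to $f^{-1}$, we can instead find a commutator $c$ of the same kind with $fc^{-1}\in G(A(t,\infty))$.

Start with $f_0=h$, $t_0=0$ and $t_1=b$.
For $n\geq1$, apply the above to $f_{n-1}$ and $t_{n-1}<t_n$ to get $f_n\in G(A(t_n,\infty))$, where
\[
f_n=c_n^{-1}f_{n-1}\quad(n\text{ odd}),\qquad f_n=f_{n-1}c_n^{-1}\quad(n\text{ even}).
\]
Then choose $t_{n+1}>t_n+1$ so that both entries of the commutator $c_n$ are supported in $A(t_{n-1},t_{n+1})$.
These annuli form a null family for each parity of $n$, so $u=c_1c_3c_5\cdots$ and $u'=c_2c_4c_6\cdots$ are chains as required.
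For every $n$ we have $h=(c_1c_3\cdots)f_n(\cdots c_4c_2)$, with indices up to $n$.
Since $f_n$ tends to the identity, $h=uu'$.
\end{proof}

The three-colored cover in the next proof, and the device of dividing a set of ends in two, both appear in \cite{Vlamis}.
Here we give the two halves different colors, so that each makes room for the other.

\begin{Prop}\label{prop:three}
Let $M$ be perfectly tame and let $\ep>0$.
Every $f\in G$ sufficiently close to the identity is a product $f_0f_1f_2$ of the following form.
For each $j$, there are finitely many disjoint connected open sets $X_i$ of diameter less than $\ep$ such that $f_j=\prod_i h_i$, where for each $i$ either
\begin{itemize}
\item $h_i$ has room in $X_i$, or
\item $j\neq2$, $X_i$ is the interior of a punctured disk, and $h_i$ is a chain in $X_i$.
\end{itemize}
\end{Prop}

\begin{proof}
\emph{Cutting off the ends.}
Take a compact subsurface $K$ as in (T1).
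Cover the end space by distinct sets $U_1,\ldots,U_r$ as in Definition~\ref{def:tame}, each among the ends of one complementary cell of $K$.
If $U_i$ is a puncture, mark it; otherwise mark two points of $\cS(U_i)$, keeping all marked points distinct.
Shrink the cover to a clopen partition with pieces $Z_i\subset U_i$, each retaining its own marked points.
By (T2), the $Z_i$ are the end spaces of disjoint trim cells $\Omega_i\subset M\ssm K$.
Replacing each $\Omega_i$ by a disk $C_i$ gives a closed surface $S$.

If $Z_i$ has two marked points, split it into two clopen sets containing one each, and let $Y_i^0,Y_i^1$ be trim cells with these end spaces.
Each neighborhood of a marked point $x\in\cS(U_i)$ contains another point of $\cS(U_i)$, hence a clopen copy of $U_i$ missing $x$.
By (T2), both cells repeat at both marked points.
Thus $Y_i^0$ and $Y_i^1$ are rich, and each contains a copy of the other.

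\emph{The cover.}
A triangulation of $S$ gives a handle decomposition with one handle for each simplex $\sigma$.
Thicken that handle slightly, twice, to closed disks $D_\sigma\subset\inte D_\sigma^+$, so that the $D^+_\sigma$ are disjoint for simplices of equal dimension and miss all simplices of lower dimension.
The sets $O_j=\bigcup_{\dim\sigma=j}\inte D_\sigma$, $j=0,1,2$, cover $S$.
Take the triangulation so fine that
\begin{itemize}
\item each $D_\sigma^+$ either misses $K$, or misses every $C_i$ and has diameter less than $\ep$ in $M$;
\item each $\inte C_i$ contains $D_{v_i}^+\cup D_{e_i}^+$ for some edge $e_i$ with endpoint $v_i$.
\end{itemize}
Fix a metric on $S$ and $\delta>0$ such that Theorem~\ref{thm:EK}, for this cover, applies to all homeomorphisms moving every point less than $2\delta$.

\emph{Restoring the ends.}
We choose disjoint closed disks $E\subset S$ of diameter less than $\delta$, and replace a smaller disk in the interior of each by a cell $F_E$, as follows.
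If $Z_i$ is a puncture, insert a punctured disk at $v_i$.
Otherwise, the edge $e_i$ passes from $D_{v_i}$ through the overlap $D_{v_i}\cap D_{e_i}$ into $D_{e_i}$.
Insert $Y_i^0$ on $e_i$ just before the overlap and $Y_i^1$ just after it, both inside $\inte D_{v_i}^+\cap\inte D_{e_i}^+$.
Take each $E$ small enough to lie in one $\inte D_\sigma$, to miss all other $D_\sigma$, and to miss each $D_\sigma^+$ whose interior does not contain it.

By (T2) and (T3), we may identify the resulting surface with $M$ by a homeomorphism that is the identity outside the $C_i$.
A tilde will denote a disk of $S$ with its insertions made.
Each $X_\sigma=\inte\widetilde D_\sigma^+$ has diameter less than $\ep$, because connected subsets of $M\ssm K$ do.
Each $\widetilde D_\sigma$ is a punctured disk, a disk, or a copy of $Y_i^0$ or $Y_i^1$.
Except in the first case, it is rich and $X_\sigma\ssm\widetilde D_\sigma$ contains a copy of it; for $Y_i^0$ the copy lies in the inserted $Y_i^1$, and vice versa.

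\emph{The factorization.}
Let $f$ be close to the identity.
For each $E$, apply (T4) in a thin annulus around $\partial F_E$ to get a homeomorphism agreeing with $f$ on $\partial F_E$.
It has the same image of $F_E$ as $f$ does, since $f$ barely moves a chosen point of $F_E$ away from the annulus.
So we may redefine it to equal $f$ on $F_E$, obtaining $g_E\in G(\widetilde E)$.
Let $g_j$ be the product of the $g_E$ with $E\subset O_j$, and let $g=g_0g_1$.

The map $g^{-1}f$ is the identity on each $F_E$, so it defines a homeomorphism $f'$ of $S$ that is the identity on the replaced disks.
Let $\pi\colon M\to S$ be a continuous map sending each $F_E$ into the disk it replaced and equal to the identity elsewhere.
On the compact set $M\ssm\bigcup\inte F_E$, the map $f'=\pi g^{-1}f$ is $\delta$-close to $\pi f$, which is $\delta$-close to $\pi$ once $f$ is near enough to the identity.
Hence $f'=f_0'f_1'f_2'$ with $\supp f_j'\subset O_j$.

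Each replaced disk is fixed pointwise by $f'$ and by two of the factors, and therefore by the third.
So the $f_j'$ extend by the identity to $M$.
Since $g_1$ and $f_0'$ have disjoint supports,
\[
f=(g_0f_0')(g_1f_1')f_2',
\]
and the factor with index $j$ is a product of homeomorphisms supported in the sets $\inte\widetilde D_\sigma$ with $\dim\sigma=j$.
Each of these has room in $X_\sigma$, unless $\widetilde D_\sigma$ is a punctured disk, in which case $j=0$.
In that case write it as $uu'$ by Lemma~\ref{lem:peel}, with $b$ so large that $A(b,\infty)$ misses $X_e$ for every edge $e$, and transfer $u'$ to the middle factor.
\end{proof}

\section{Automatic continuity}\label{sec:automatic}

Fix a symmetric set $W$ with $G=\bigcup_{n\geq1}g_nW$.
Note that $(g_nW)^{-1}(g_nW)=W^2$.
We need three lemmas.
The first is the diagonal argument of \cite{RS,Rosendal}; compare \cite[Lemma~3.2]{Mann2}.

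\begin{Lem}\label{lem:diagonal}
Partition a null family into subfamilies $\cB_1,\cB_2,\ldots$.
For some $k$, every commutator of two elements of $H_k=\prod_{B\in\cB_k}G(B)$ lies in $W^8$.
\end{Lem}

\begin{proof}
Suppose that a full direct product $P=\prod_nP_n$ is a subgroup of $G$.
Then $g_nW\cap P$ projects onto $P_n$ for some $n$: otherwise, choosing an omitted $n$th coordinate for every $n$ gives an element in no $g_nW$.
For this $n$, the set $W^2\cap P$ also projects onto $P_n$.

Reindex the $H_k$ as $H_{ij}$ with $i,j\geq1$, and put $P_i=\prod_jH_{ij}$ and $P=\prod_iP_i$.
Choose $i$ so that $W^2\cap P$ projects onto $P_i$, and then $j$ so that $W^2\cap P_i$ projects onto $H_{ij}$.
Given $a,b\in H_{ij}\subset P_i$, lift $a$ to $a'\in W^2\cap P$ under the first projection and $b$ to $b'\in W^2\cap P_i$ under the second.
Then $[a,b]=[a',b']\in W^8$.
\end{proof}

\begin{Lem}\label{lem:tail}
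If $\prod_{n\geq1}h_n$ is a chain, then $\prod_{n\geq N}h_n\in W^{12}$ for some $N$.
\end{Lem}

\begin{proof}
Identify each annulus $A_n$ with $\bS^1\times\br$ so that both entries of the commutator $h_n$ are supported in $\bS^1\times[0,1]$.
Let $I_1,I_2,\ldots$ be disjoint open intervals in $[0,1]$.
Let $\cB_k$ consist of the annuli $\bS^1\times I_k\subset A_n$ with $n\geq k$.
Together these form a null family, as each $A_n$ contains only $n$ of them.
Take $k$ from Lemma~\ref{lem:diagonal}.

Let $\psi_t$ be a compactly supported flow on $\br$ that attracts $[0,1]$ to a point of $I_k$.
Define a flow $\varphi_t\in G$ to be $\mathrm{id}\times\psi_{nt}$ on $A_n$, for each $n$, and the identity elsewhere.
Since $\br$ is uncountable, two distinct times give elements of the same translate of $W$.
So $\varphi_t\in W^2$ for some $t>0$.
Choose $N\geq k$ with $\psi_{nt}([0,1])\subset I_k$ for all $n\geq N$.
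Then $\varphi_t\big(\prod_{n\geq N}h_n\big)\varphi_t^{-1}$ is a commutator in $H_k$, and so lies in $W^8$.
\end{proof}

By the Baire category theorem, some $g_nW$ is somewhere dense, so $W^2$ is dense in an open neighborhood $V$ of the identity.
Fix $\ep>0$ such that $V$ contains each element of $G$ that moves every point less than $\ep$.
The third lemma follows the argument for disks in \cite{Rosendal,Mann1}.

\begin{Lem}\label{lem:finite}
Let $X_1,\ldots,X_r$ be disjoint connected open sets of diameter less than $\ep$.
Suppose that for each $i$ either
\begin{enumerate}[(a)]
\item $h_i$ has room in $X_i$, or
\item $X_i$ is the interior of a punctured disk, and $h_i$ is a commutator of two homeomorphisms with compact support in $X_i$.
\end{enumerate}
Then $h_1\cdots h_r\in W^{12}$.
\end{Lem}

\begin{proof}
In case (a), let $Y_i$ be the rich cell supporting $h_i$.
By Lemma~\ref{lem:anderson}, its second copy contains a null sequence $B_{i,1},B_{i,2},\ldots$ of copies of $Y_i$.
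In case (b), let $Y_i=\bS^1\times[s,t]\subset X_i$ contain the two supports, and put $B_{i,k}=A(k,k+1)$.
Apply Lemma~\ref{lem:diagonal} with $\cB_k=\{B_{1,k},\ldots,B_{r,k}\}$, and fix the resulting $k$.

In case (a), Lemma~\ref{lem:anderson} gives a copy $T_i\subset B_{i,k}$ of $Y_i$ such that every element of $G(T_i)$ is a commutator in $G(B_{i,k})$.
In case (b), put $T_i=B_{i,k}$.
Some element of $G(X_i)$ maps $Y_i$ into $\inte T_i$: in (a), exchange $Y_i$ with a copy in $\inte T_i$; in (b), move points radially.
Hence the set
\[
\{c\in G: c(Y_i)\subset\inte T_i\text{ for all }i\}
\]
meets $V$.
This set is open, because the $i$th condition says that $c^{-1}$ maps the compact set $\partial T_i$ off $Y_i$ and that $c$ maps one chosen point of $Y_i$ into $\inte T_i$.
It therefore contains some $c\in W^2$.
Now $ch_1\cdots h_rc^{-1}$ is a commutator in $H_k$, and so lies in $W^8$.
\end{proof}

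\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\ep$ as above, write any $f$ near the identity as $f_0f_1f_2$ by Proposition~\ref{prop:three}.
If $f_j$ involves no chains, then $f_j\in W^{12}$ by Lemma~\ref{lem:finite}.
This holds for $j=2$, and for all $j$ if $M$ has no punctures.
Otherwise, the finitely many chains in $f_j$ together form one chain.
A tail of it lies in $W^{12}$ by Lemma~\ref{lem:tail}.
The rest of $f_j$ lies in $W^{12}$ by Lemma~\ref{lem:finite}, since a finite product of commutators taken in disjoint annuli is a single commutator of compactly supported maps.
Thus $f\in W^{24}W^{24}W^{12}=W^{60}$.
\end{proof}

\section{Normal generation and strong distortion}\label{sec:normal}

In this section $M$ is perfectly self-similar and $G=H(M)$.
Since $M\cong M\#M$, there is a curve $\gamma$ both of whose sides are homeomorphic to $Y$, the complement of an open disk in $M$.
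The disk may be removed anywhere.
So the interior of a copy of $Y$ contains a copy of any given cell of $M$, and also contains two disjoint copies of $Y$.
Write $F_A$ for the subgroup of $G$ fixing $A$ pointwise.
Both theorems rest on the following lemma, whose last part is a variant of a factorization of Malestein and Tao \cite{MT}.

\begin{Lem}\label{lem:selfsimilar}
\begin{enumerate}[(i)]
\item Copies of $Y$ are rich, and every half-space contains one.
\item If $A$ and $B$ are copies of $Y$, then $F_A$ is conjugate to a subgroup of $G(B)$.
\item Given four disjoint copies of $Y$, each $h\in G$ lies in $F_CF_BF_C$ for two of them, $B$ and $C$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) If $M$ is compact, then it is the sphere and $Y$ is a disk.
Otherwise, take $K\supset\gamma$ as in (T1), and a homeomorphism $f$ moving $K$ off itself.
One side of $f(\gamma)$ misses $K$, and it is a copy of $Y$ of diameter less than $\ep$.
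Letting $K$ grow and $\ep\to0$, we find copies converging to an end $x$.
Each contains two disjoint copies, so $Y$ repeats at $x$.
One side of any separating curve is a neighborhood of $x$.
Apply this to $\gamma$ and to the boundary of a half-space.

(ii) By Lemma~\ref{lem:anderson}, each copy of $Y$ is a neighborhood of infinitely many points at which $Y$ repeats.
So there are disjoint copies $A'\subset\inte A$ and $B'\subset B$.
Exchange the cell $M\ssm\inte A$ with a copy of it in $A'$, and then exchange $A'$ with $B'$.

(iii) Let $Y$ repeat at $x$.
Two of the four copies, $B$ and $C$, have closures missing $x$ and $h(x)$.
Choose a copy $A$ so near $x$ that $A\cup h(A)$ misses $B\cup C$.
Lemma~\ref{lem:swap} gives $s,s'\in F_C$ with $s(B)=A$ and $s'(h(A))=B$, so $p=s'hs$ preserves $B$.

We may assume that $p$ preserves the orientation of $\partial B$.
Indeed, if it does not, then $M$ is non-orientable, and hence so is $A$.
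Regard $B$ as a disk, slide it around a one-sided loop missing $C$, and extend over $B$ by (T3).
This gives an element of $F_C$ that preserves $B$ and reverses $\partial B$, and we compose $s'$ with it.

Now $p|_B$ extends across a collar of $B$ to some $k\in F_C$, and $h=(s'^{-1}k)(k^{-1}p)s^{-1}$ lies in $F_CF_BF_C$.
\end{proof}

The algebra that remains is classical.
We use the double commutator of Higman \cite{Higman} and the encoding of a sequence in one homeomorphism from \cite{CF} (see also \cite{LM}).

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $D$ be any copy of $Y$.
By Lemma~\ref{lem:selfsimilar}(iii) and the identity $kpk'=(kpk^{-1})(kk')$, each element of $G$ is a product of two elements, each fixing some copy of $Y$ pointwise.
By Lemmas~\ref{lem:selfsimilar}(ii) and~\ref{lem:anderson}, each of the two is conjugate to a commutator $[a,\tau]$ with $a,\tau\in G(D)$.
This proves (1).

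If $g(D)\cap D=\varnothing$, then $ga^{-1}g^{-1}$ commutes with $G(D)$.
So $[a,\tau]=[[a,g],\tau]$, which is a product of four conjugates of $g^{\pm1}$.
Together with Lemma~\ref{lem:selfsimilar}(i), this proves (2).

For (3), take $n$ disjoint disks in the sphere that are cyclically permuted by a rotation of order $n$, and replace them equivariantly by copies of $Y$.
The result is $M\#\cdots\#M\cong M$.
The rotation gives an element of $G$ of order $n$ moving a copy of $Y$ off itself, and the previous paragraph applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:distortion}]
Apply Lemma~\ref{lem:anderson} to a copy $D$ of $Y$ to get $D_1\subset D$ and $\rho\in G(D)$, and then to $D_1$ to get $D_2\subset D_1$ and $\tau\in G(D_1)$.
Fix four disjoint copies $B_i$ of $Y$, and elements $c_i$ with $c_iF_{B_i}c_i^{-1}\subset G(D_2)$.

Given a sequence $(g_n)$, write $g_n$ as a product of three elements of the form $c_i^{-1}[a_j,\tau]c_i$, where $a_j\in G(D_1)$ and $j=3n-2,3n-1,3n$.
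Put $a=\prod_{j\geq1}\rho^ja_j\rho^{-j}$.
Then $\rho^{-j}a\rho^j$ agrees with $a_j$ on $D_1$, so $[a_j,\tau]=[\rho^{-j}a\rho^j,\tau]$.
Hence $g_n\in T^{36n+18}$, where $T=\{1,a^{\pm1},\rho^{\pm1},\tau^{\pm1},c_1^{\pm1},\ldots,c_4^{\pm1}\}$.
\end{proof}

\end{document}
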